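\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\lk}{link}

\title{On Stanley's conjectures for toric $h$-vectors of cubical complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In the paper which introduced toric face rings, Stanley conjectured that the toric $h$-vector of a polyhedral complex is nonnegative if the complex is Cohen--Macaulay, and unimodal if it is a sphere. We prove the unimodality conjecture for all cubical spheres, in every dimension and without any convexity or shellability assumption. More precisely, the cube minimizes every entry of the toric $g$-vector among all closed connected cubical manifolds of dimension at least two. We also prove the nonnegativity conjecture for all Cohen--Macaulay cubical complexes of dimension $n\not\equiv1\pmod4$, and for all entries but the middle one in the remaining dimensions.
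\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

Let $X$ be an $n$-dimensional polyhedral complex, not necessarily embedded in a Euclidean space, and set $d=n+1$. Stanley \cite{ST87} defined its {\em toric $h$-polynomial} by
\begin{equation}
\label{defh}
h(X,t)=\sum_{i=0}^d h_i(X)t^i=\sum_{F\in X}t^{\dim F+1}g(F,1/t)(1-t)^{n-\dim F}.
\end{equation}
The sum includes the empty face, with $g(\emptyset,t)=1$. For a non-empty polytope $P$, the polynomial $g(P,t)=\sum_i g_i(P)t^i$ is determined recursively by two conditions: its degree is at most $\frac12\dim P$, and it is the $h$-polynomial of the complex of all faces of $P$, including $P$ itself. We write $g_i(X)=h_i(X)-h_{i-1}(X)$ for $1\le i\le d/2$.

The toric face ring $K[\Sigma]$ of a rational pointed fan $\Sigma$ was introduced in the same paper. Ichim and R\"omer \cite{IR} determined, in terms of the cell complex cut out by $\Sigma$ on the unit sphere, when $K[\Sigma]$ is Cohen--Macaulay and when it is its own graded canonical module. For simplicial complexes the main use of these properties is to prove inequalities for the $h$-vector. Stanley conjectured that the inequalities persist in general (see \cite[Section 4]{ST87} and \cite{ST00}):
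\begin{enumerate}
\item[(A)] If $X$ is Cohen--Macaulay, then $h_i(X)\ge0$ for all $i$.
\item[(B)] If $X$ is a homology sphere, then $g_i(X)\ge0$ for $1\le i\le d/2$.
\end{enumerate}
For boundaries of convex polytopes, (B) follows from the hard Lefschetz theorem in intersection cohomology \cite{ST87}, \cite{KA04}. For simplicial spheres it is part of the $g$-theorem \cite{AD18}, \cite{PP}, \cite{KX}.

The other classical test case is that of cubical complexes. Chan \cite{CH} proved (A) for shellable cubical complexes, and Athanasiadis \cite{AT} proved $h_{d-1}(X)\ge0$ in general. Hetyei \cite{HE96} showed that (A) would follow from the conjectured nonnegativity of Adin's cubical $h$-vector \cite{AD96}. (See also \cite{BBC}, \cite{HE12} and \cite{BIHE}.) The known proofs of (B) do not carry over to a general cubical sphere: it need not have a realization with flat faces, and a realization need not carry any convex function.

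Let $\square^m$ denote the $m$-cube. Our main result settles (B) for cubical spheres, with the best possible bound.

\begin{theorem}
\label{main}
Let $X$ be a cubical sphere of dimension $d-1\ge2$ or, more generally, a connected closed cubical $\FF_2$-homology manifold of that dimension. Then
$$
g_i(X)\ge g_i(\square^d)>0\quad\text{for all }1\le i\le d/2.
$$
\end{theorem}

Our second result proves (A) for cubical complexes, apart from one entry in every fourth dimension.

\begin{theorem}
\label{cm}
Let $X$ be a cubical complex of dimension $n=d-1\ge2$ which is Cohen--Macaulay over a field $K$, and let $\beta=\dim_KH_n(X;K)$. Then
$$
h_i(X)\ge g_i(\square^n)\quad\text{and}\quad h_{d-i}(X)\ge\beta\, g_i(\square^n)\quad\text{for all }0\le i<d/2.
$$
If $4$ divides $d$, then also $h_{d/2}(X)\ge0$. In particular, the toric $h$-vector of $X$ is nonnegative if $n\not\equiv1\pmod4$.
\end{theorem}

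We do not settle the entry $h_{d/2}$ for $d\equiv2\pmod 4$ (see Remark \ref{gap}), nor the conjectures for arbitrary cells.

Section \ref{cubical} collects the facts which we use. In Section \ref{links} we express $h(X,t)$ through the $h$-vectors of the vertex links of $X$, which are simplicial complexes. The coefficients are alternating sums, and in Section \ref{signs} we show that in the lower half of the degrees nearly all of them are nonnegative. Theorem \ref{main} is proved in Section \ref{manifolds}. Theorem \ref{cm} needs in addition an inequality for the canonical module, which is the subject of Section \ref{canonical}.

\section{Cubical complexes}
\label{cubical}

A {\em cubical complex} is a finite regular cell complex $X$ in which every closed cell has the face poset of a cube and any two closed cells meet in a common, possibly empty, face. Throughout, $X$ is pure of dimension $n\ge2$, and $f_k$ is the number of its $k$-dimensional faces. Faces of dimension $n$ and $n-1$ are called {\em facets} and {\em ridges}.

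The {\em link} $\Delta_v$ of a vertex $v$ is the simplicial complex on the neighbors of $v$ which has one face for each face $G\ni v$ of $X$, namely the set of neighbors of $v$ in $G$. We say that $X$ is a {\em homology manifold} if it is connected and every $\Delta_v$ is a homology sphere (a Gorenstein* complex) over $\FF_2$. We say that $X$ is {\em Cohen--Macaulay} over $K$ if its barycentric subdivision is. Then all $\Delta_v$ are Cohen--Macaulay and $\tilde H_j(X;K)=0$ for $j<n$. In both situations any two facets are joined by a sequence of facets in which consecutive members share a ridge.

We set
$$
\eta_j=\sum_v h_j(\Delta_v)\quad\text{for }0\le j\le n.
$$
This is Adin's short cubical $h$-vector. In particular $\eta_0=f_0$ and $\eta_1=\sum_v(\deg v-n)$. Since a $k$-cube has $2^k$ vertices,
\begin{equation}
\label{short}
\sum_{j=0}^n\eta_jx^jy^{n-j}=\sum_{k=0}^nf_k(2x)^k(y-x)^{n-k}.
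\end{equation}

\begin{theorem}
\label{known}
\
\begin{enumerate}
\item[(i)] If $X$ is a homology manifold, then $\eta_j=\eta_{n-j}$ for all $j$, $\eta_j\ge\eta_{j-1}$ for $1\le j\le n/2$, and $f_0\ge2^{n+1}$.
\item[(ii)] If $X$ is Cohen--Macaulay over $K$, then $\eta_j\ge0$ for all $j$, and $\eta_n\ge2^n\dim_KH_n(X;K)$.
\end{enumerate}
\end{theorem}

The first two claims of (i) are the Dehn--Sommerville equations and the $g$-theorem for the $\FF_2$-homology spheres $\Delta_v$ (see \cite{PP} and \cite[Theorem 1.2]{KX}). The third is due to Klee \cite{KL}. The first claim of (ii) is classical \cite[Section 5.1]{BH}, and the second is \cite[Corollary 1.2]{AT}.

We also need two facts on polynomials. A polynomial $\sum_{j=0}^kx_js^j$ with nonnegative coefficients is {\em ultra log-concave of order $k$} if the sequence $x_j/\binom kj$ is log-concave and has no internal zeros. That sequence is then unimodal.

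\begin{theorem}
\label{polys}
\
\begin{enumerate}
\item[(i)] {\rm(Mal\'o; see \cite[Part V]{PS})} If $\sum x_js^j$ and $\sum y_js^j$ have nonnegative coefficients and only real zeros, then $\sum x_jy_js^j$ has only real zeros or vanishes identically.
\item[(ii)] {\rm(Liggett \cite{LI})} The product of ultra log-concave polynomials of orders $k$ and $l$ is ultra log-concave of order $k+l$.
\end{enumerate}
\end{theorem}

Finally, $c_r=\frac1{r+1}\binom{2r}r$ denotes the Catalan number. We shall often use that $(r+2)c_{r+1}=(4r+2)c_r$, and hence $c_r\le c_{r+1}\le4c_r$.

\section{The toric $h$-vector in terms of vertex links}
\label{links}

Let $E\colon\QQ[[t,e]]\to\QQ[[t]]$ be the continuous $\QQ[[t]]$-linear map with
$$
E(e^{2r})=c_rt^r,\qquad E(e^{2r+1})=0.
$$
The numbers $c_r$ are the even moments of the semicircle distribution on $[-2,2]$. Therefore
\begin{equation}
\label{moments}
E\big(e^{2r}(4t-e^2)^l\big)\text{ is a positive multiple of }t^{r+l}.
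\end{equation}
We set
$$
U=2t+e,\qquad V=2+e,\qquad Z=1+t+e,
$$
so that $U=Z-(1-t)$ and $V=Z+(1-t)$. Define
\begin{align*}
B^m_j&=tE(U^jV^{m-j}/Z)&&(0\le j\le m),\\
T^m_j&=tE(U^jV^{m-1-j})&&(0\le j\le m-1).
\end{align*}
Then $B^m_j$ is divisible by $t^{1+\lceil j/2\rceil}$, and
\begin{equation}
\label{rec}
B^m_j+B^m_{j+1}=2T^m_j,\qquad B^{m+1}_j-B^{m+1}_{j+1}=2(1-t)B^m_j.
\end{equation}
The binomial theorem gives
\begin{equation}
\label{expl}
T^m_j=\sum_{p+q+2r=m-1}2^{p+q}c_r\binom jp\binom{m-1-j}q\,t^{1+p+r}.
\end{equation}
In particular, $T^m_j$ has nonnegative coefficients and $t^{m+1}T^m_j(1/t)=T^m_{m-1-j}(t)$.

\begin{proposition}
\label{formula}
We have $g(\square^m,t)=(1-t)^{m+1}+B^m_0$ and $t^{m+1}g(\square^m,1/t)=B^m_m$. Moreover,
\begin{equation}
\label{hlocal}
h(X,t)=(1-t)^{n+1}+2^{-n}\sum_{j=0}^n\eta_jB^n_j.
\end{equation}
\end{proposition}
\begin{proof}
The generating function of the Catalan numbers gives
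$$
E(1/Z)=\sum_{r\ge0}\frac{c_rt^r}{(1+t)^{2r+1}}=1.
$$
For $l\ge1$ let
$$
N_l=tE(Z^{l-1})=\sum_r\binom{l-1}{2r}c_rt^{r+1}(1+t)^{l-1-2r}.
$$
Then $t^{l+1}N_l(1/t)=N_l(t)$. Put $G_m=(1-t)^{m+1}+B^m_0$. Expanding $V^m$ and $U^m$ in powers of $Z$ we get
\begin{align}
G_m&=(1-t)^m+\sum_{l=1}^m\binom ml(1-t)^{m-l}N_l,\label{nara}\\
B^m_m&=t(t-1)^m+\sum_{l=1}^m\binom ml(t-1)^{m-l}N_l.\notag
\end{align}
Thus $B^m_m=t^{m+1}G_m(1/t)$. As $B^m_m$ is divisible by $t^{1+\lceil m/2\rceil}$, we have $\deg G_m\le m/2$. Expanding $V=U+2(1-t)$ instead yields
$$
G_m=(1-t)^{m+1}+\sum_{k=0}^m\binom mk2^{m-k}(1-t)^{m-k}B^k_k.
$$
Since $\square^m$ has $\binom mk2^{m-k}$ faces of dimension $k$, this is the recursion defining $g(\square^m,t)$. So $G_m=g(\square^m,t)$ by induction. Now (\ref{defh}) reads
$$
h(X,t)=(1-t)^{n+1}+tE\Big(\sum_kf_kU^k(1-t)^{n-k}/Z\Big),
$$
and (\ref{hlocal}) follows from (\ref{short}) with $x=U$ and $y=V$.
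\end{proof}

\begin{lemma}
\label{cube}
Let $i\ge1$. Then $g_i(\square^{2i})=c_i$, and $g_i(\square^m)\ge\binom{m+1}i$ for $m\ge2i+1$.
\end{lemma}
\begin{proof}
The polynomial $N_l$ counts the noncrossing partitions of $\{1,\dots,l\}$ by their number of blocks \cite{SU}. So (\ref{nara}) counts the noncrossing partitions of $\{1,\dots,m\}$ with weight $t+(1-t)=1$ for a singleton and $t$ for any other block. (This description of $g(\square^m,t)$ is known; see \cite{HE12} and \cite{BIHE}.) Hence
$$
g_i(\square^m)=\sum_{s\ge2i}\binom ms k_s,
$$
where $k_s\ge0$ is the number of noncrossing partitions of $s$ points into $i$ blocks without singletons. Note that $k_{2i}=c_i$.

For $s\ge2i$ the quotient $\binom ms/\binom{m+1}i$ is nondecreasing in $m$. It is therefore enough to prove the inequality for $m=2i+1$. In this case $g_i(\square^m)$ is the coefficient of $t^{i+2}$ in $B^m_m$, which equals
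$$
(4i+2)c_i-c_{i+1}=(i+1)c_{i+1}=\binom{2i+2}i.\qedhere
$$
\end{proof}

\section{Signs of the coefficients}
\label{signs}

In this section we fix $i\ge1$ and $m\ge2i-1$, and we put $a=i-1$ and $\delta=m+1-2i$. Let $b_j$ and $\tau_j$ be the coefficients of $t^i$ in $B^m_j$ and $T^m_j$. By Section \ref{links} we have $b_j+b_{j+1}=2\tau_j$, $b_j=0$ for $j>2i-2$, and
\begin{align}
b_0&=g_i(\square^m)-(-1)^i\binom{m+1}i,\label{bzero}\\
\tau_j&=\sum_{p=0}^a2^{\delta+2p}c_{a-p}\binom jp\binom{m-1-j}{\delta+p}.\label{tau}
\end{align}
Thus the $b_j$ are alternating sums of the $\tau_j$. We control them by the following observation.

\begin{lemma}
\label{alternate}
Let $x_0,\dots,x_r$ be real numbers such that the sequence of sums $x_j+x_{j+1}$ is unimodal. Then $x_j\ge\min(x_k,x_l)$ whenever $k\le j\le l$ have the same parity.
\end{lemma}
\begin{proof}
The differences $x_{j+2}-x_j=(x_{j+1}+x_{j+2})-(x_j+x_{j+1})$ are first nonnegative and then nonpositive.
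\end{proof}

\begin{lemma}
\label{unimodal}
The sequence $\tau_0,\dots,\tau_{m-1}$ is unimodal. If $m\ge2i$, then the sequence $\tau_j-\tau_{m-1-j}$, $0\le j<(m-1)/2$, is unimodal too.
\end{lemma}
\begin{proof}
The polynomial $P(s)=\sum_j\binom{m-1}j\tau_js^j$ is the coefficient of $t^a$ in
$$
E\big((sU+V)^{m-1}\big)=E\big((2+2st+(1+s)e)^{m-1}\big).
$$
With $y=(1+s)^2/4s$ the multinomial theorem gives
$$
P(s)=2^{m-1}(m-1)!\,s^a\sum_{r=0}^a\frac{y^r}{r!\,(r+1)!\,(a-r)!\,(a+\delta-r)!}.
$$
The last sum is a positive multiple of $\sum_r\binom ar\binom{a+\delta+1}{r+1}y^r$. By Theorem \ref{polys} (i), applied to $y(1+y)^a$ and $(1+y)^{a+\delta+1}$, all its $a$ zeros are real and negative. Since $4s(y+\lambda)=1+(2+4\lambda)s+s^2$, we obtain
$$
P(s)=\tau_0\prod_{l=1}^a(1+\gamma_ls+s^2)\quad\text{with all }\gamma_l>2.
$$
Each factor is ultra log-concave of order $2$, and the constant $\tau_0>0$ is ultra log-concave of order $\delta$. Since $2a+\delta=m-1$, the first claim follows from Theorem \ref{polys} (ii).

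Now let $\delta\ge1$. Then
$$
\sum_j\binom{m-1}j(\tau_j-\tau_{m-1-j})s^j=P(s)-s^{m-1}P(1/s)=(1-s^\delta)P(s).
$$
Call $W=\sum_{j=0}^kw_js^j$ {\em admissible of order $k$} if $w_j=-w_{k-j}$ for all $j$, $w_0>0$, and $W^-=\sum_{j<k/2}w_js^j$ is ultra log-concave of order $k$. The polynomial $1-s^\delta$ is admissible of order $\delta$. So it suffices to show that $W'=(1+\gamma s+s^2)W$ is admissible of order $k+2$ if $W$ is admissible of order $k$ and $\gamma>2$.

By Theorem \ref{polys} (ii) the polynomial $(1+\gamma s+s^2)W^-$ is ultra log-concave of order $k+2$, and so is its truncation to the degrees $j<k/2+1$. If $k$ is even, then $w_{k/2}=0$, and this truncation is $(W')^-$. If $k=2l+1$, then $(W')^-$ arises from the truncation by lowering the coefficient of $s^{l+1}$ from $w_{l-1}+\gamma w_l$ to $w_{l-1}+(\gamma-1)w_l\ge0$. Lowering the last term of a log-concave sequence preserves log-concavity, so we are done.
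\end{proof}

We call the pair $(m,i)$ {\em critical} if $i$ is even and $m\in\{2i-1,2i\}$.

\begin{proposition}
\label{positive}
Assume that $m\ge2i$ or that $i$ is even.
\begin{enumerate}
\item[(i)] We have $b_j\ge0$ for $1\le j\le m$, and $b_0\ge0$ unless $(m,i)$ is critical.
\item[(ii)] If $m\ge2i$, then $b_j\ge b_{m-j}$ for $1\le j\le m/2$.
\end{enumerate}
\end{proposition}
\begin{proof}
We begin with small $j$. If $(m,i)$ is not critical, then $b_0\ge0$ by (\ref{bzero}) and Lemma \ref{cube}. In the critical cases we compute from (\ref{bzero}) and (\ref{tau}):

(a) Let $m=2i-1$ with $i$ even. Then $b_0=-(4a+2)c_a$, $\tau_0=c_a$ and $\tau_1=(2a+3)c_a$. Hence $b_1=(4a+4)c_a$ and $b_2=2c_a$.

(b) Let $m=2i$ with $i$ even. Then $\tau_0=(4a+2)c_a=(i+1)c_i$, $\tau_1=4a(a+2)c_a$ and $\tau_{m-2}=2c_a$. Hence
\begin{equation}
\label{values}
b_0=-mc_i,\qquad b_1=(2m+2)c_i,\qquad b_{m-2}=4c_a.
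\end{equation}
If $i=2$, then $b_2=b_{m-2}=4$. If $i\ge4$, then $\tau_1\ge3\tau_0$, and so
\begin{equation}
\label{btwo}
b_2=2(\tau_1-\tau_0)+b_0\ge(m+4)c_i\ge b_{m-2}.
\end{equation}

Next we show by induction on $m$ that $b_1\ge0$ for all $m\ge2i$. For $m=2i$ we have $b_1=2\tau_0-b_0=(2i+1)(1+(-1)^i)c_i$. From (\ref{rec}) we get
$$
B^{m+1}_1-B^m_1=(T^{m+1}_0-2T^m_0)+tB^m_0=tE(eV^{m-1})+tB^m_0.
$$
The first summand on the right has nonnegative coefficients. The coefficient of $t^{i-1}$ in $B^m_0$ is zero for $i=1$, and it is nonnegative for $i>1$ because $(m,i-1)$ is not critical. This completes the induction.

(i): We have $b_{m-1}\ge0=b_m$. We have also seen that $b_1\ge0$, and that $b_0\ge0$ or $b_2\ge0$. Now apply Lemmas \ref{alternate} and \ref{unimodal}.

(ii): Let $D_j=b_j-b_{m-j}$ for $0\le j\le m/2$. Then
$$
D_j+D_{j+1}=2(\tau_j-\tau_{m-1-j}).
$$
We have $D_1=b_1\ge0$. Moreover, $D_0=b_0\ge0$ if $(m,i)$ is not critical, and $D_2\ge0$ by (b) if it is. By Lemmas \ref{alternate} and \ref{unimodal} it remains to prove $D_j\ge0$ for the last two indices, that is, for $k=m-2j\le3$. We may assume $k\ge1$.

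Put $\nu=4t-e^2$. Then $UV=2eZ+\nu$, and so
$$
(UV)^j=\nu^j+ZR\quad\text{where}\quad R=\sum_{l=1}^j\binom jl(2e)^lZ^{l-1}\nu^{j-l}.
$$
It follows that
$$
B^m_j-B^m_{m-j}=tE\big(\nu^j(V^k-U^k)/Z\big)+tE\big(R\,(V^k-U^k)\big).
$$
By (\ref{moments}) the lowest term of the first summand is a positive multiple of $t^{j+1}$. Since $i\le j+1$, its contribution to $D_j$ is nonnegative. For the second summand we use
$$
V^k-U^k=\sum_{q=1}^k\binom kq2^qe^{k-q}(1-t^q)
$$
and expand $Z^{l-1}=((1+t)+e)^{l-1}$. By (\ref{moments}) the result is a nonnegative combination of polynomials $t^r(1+t)^z(1-t^q)$ with $2r+z+q=m+1$. The coefficient of $t^i$ in such a polynomial is $\binom z{i-r}-\binom z{i-r-q}$. It is nonnegative because $(i-r)+(i-r-q)\le z$.
\end{proof}

For Section \ref{canonical} we need a quantitative version in one critical case.

\begin{lemma}
\label{quantitative}
Let $m=2i$ with $i$ even. Then $b_1\ge2|b_0|$, and $b_j\ge2^{1-j}|b_0|$ for $2\le j\le m-2$.
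\end{lemma}
\begin{proof}
The first claim and the case $m=4$ follow from (\ref{values}). Let $m\ge8$.

We claim that $\tau_{j-1}\le\tau_j$ for $1\le j<m/3$. Consider the factor $\binom jp\binom{m-1-j}{p+1}$ in (\ref{tau}). For $1\le p<j$, passing from $j-1$ to $j$ multiplies it by
$$
\frac{j\,(m-1-j-p)}{(j-p)(m-j)},
$$
and this exceeds $1$ because $j(2p+1)<mp$. For $p\ge j$ the factor vanishes at $j-1$. So no term of (\ref{tau}) with $p\ge1$ decreases. For $p=1$ the factor is an integer which increases strictly, so that term grows by at least $8c_{a-1}\ge2c_a$. The term with $p=0$ drops by exactly $2c_a$. This proves the claim.

Hence $b_j\ge b_{j-2}$ for $2\le j<m/3+1$. For these $j$ we get $b_j\ge\min(b_1,b_2)\ge|b_0|$ from (\ref{values}) and (\ref{btwo}).

For $m/3+1\le j\le m-2$ we have $2^{j-1}\ge m$, so it suffices to show $b_j\ge c_i$. Now $b_{m-2}=4c_a\ge c_i$. Since $\tau_{m-3}\ge4c_a$, also $b_{m-3}=2\tau_{m-3}-b_{m-2}\ge c_i$. As $b_1,b_2\ge c_i$, Lemmas \ref{alternate} and \ref{unimodal} finish the proof.
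\end{proof}

\section{On cubical spheres and manifolds}
\label{manifolds}

In the critical cases the number of vertices enters (\ref{hlocal}) with a negative coefficient, and we must compensate by counting edges. Part (ii) of the next lemma is the edge bound proposed by Jockusch \cite{JO}. We need it only for the entry $g_{d/2}$ when $4$ divides $d$. Its proof uses Kalai's rigidity theorem for the vertex links.

\begin{lemma}
\label{edges}
\
\begin{enumerate}
\item[(i)] If $X$ is Cohen--Macaulay, then $\eta_1\ge f_0-2^n\ge0$.
\item[(ii)] If $X$ is a homology manifold and $n\ge3$, then $\eta_1-\eta_0\ge f_0-2^{n+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a set $S$ of vertices let $N[S]$ consist of the vertices in $S$ and their neighbors. Put
$$
\psi_k(S)=\sum_{v\in S}(\deg v-k)-|N[S]|.
$$
If $S$ is the vertex set of a facet, then $|N[S]|\le2^n+\sum_{v\in S}(\deg v-n)$. Hence $\psi_n(S)\ge-2^n$ and $\psi_{n+1}(S)\ge-2^{n+1}$. If $S$ is the set of all vertices, then $\psi_n(S)=\eta_1-f_0$ and $\psi_{n+1}(S)=\eta_1-\eta_0-f_0$. So it suffices to prove the following. If $S$ contains the vertices of a facet $F$, and the facet $F'$ shares a ridge with $F$, then $S$ can be enlarged to contain the vertices of $F'$ without decreasing $\psi_n$, respectively $\psi_{n+1}$.

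(i): All vertices of $F'$ lie in $N[S]$. So a vertex $w\notin S$ of $F'$ has at most $\deg w-n$ neighbors outside $N[S]$, and adding it does not decrease $\psi_n$.

(ii): Every vertex of $F'$ has a neighbor in $F$. Thus it is enough to show, for a vertex $v$ of $F$, that we may add the set $Y$ of all neighbors of $v$ outside $S$.

Let $\epsilon$ be the number of edges of $\Delta_v$ with both ends in $Y$, and let $\deg_vw$ be the degree of $w$ in the graph of $\Delta_v$. Each edge $\{w,w'\}$ of $\Delta_v$ corresponds to a square with vertices $v,w,x,w'$, and $x\in N[S]$ if $w'\in S$. For fixed $w$ these vertices $x$ are distinct neighbors of $w$. Therefore
$$
|N[S\cup Y]|-|N[S]|\le\sum_{w\in Y}(\deg w-1-\deg_vw)+\epsilon,
$$
and so
$$
\psi_{n+1}(S\cup Y)-\psi_{n+1}(S)\ge\Big(\sum_{w\in Y}\deg_vw-\epsilon\Big)-n|Y|.
$$
The term in parentheses is the number of edges of $\Delta_v$ which meet $Y$. The graph of $\Delta_v$ is generically $n$-rigid \cite{KA87}. So if it has $r$ vertices, its generic rigidity matrix has rank $nr-\binom{n+1}2$. The $n$ neighbors of $v$ in $F$ are not in $Y$. Hence $r-|Y|\ge n$, and the edges which avoid $Y$ have rank at most $n(r-|Y|)-\binom{n+1}2$. Thus at least $n|Y|$ edges meet $Y$.
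\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Multiply (\ref{hlocal}) by $1-t$. Using (\ref{rec}) and $\eta_j=\eta_{n-j}$, and setting $\eta_{-1}=0$, we get
$$
(1-t)h(X,t)=(1-t)^{d+1}+2^{-d}\sum_{0\le j<d/2}(\eta_j-\eta_{j-1})(B^d_j-B^d_{d-j}).
$$
Fix $1\le i\le d/2$ and use the notation of Section \ref{signs} with $m=d$. Since $b_d=0$, equation (\ref{bzero}) gives
$$
2^d\big(g_i(X)-g_i(\square^d)\big)=b_0(f_0-2^d)+\sum_{1\le j<d/2}(b_j-b_{d-j})(\eta_j-\eta_{j-1}).
$$
By Theorem \ref{known} (i) and Proposition \ref{positive} all terms of the last sum are nonnegative. So is $b_0(f_0-2^d)$, unless $d=2i$ with $i$ even. In that case $n\ge3$ and $b_{d-1}=0$, and Lemma \ref{edges} (ii) yields
$$
b_0(f_0-2^d)+b_1(\eta_1-\eta_0)\ge(b_0+b_1)(f_0-2^d)=2\tau_0(f_0-2^d)\ge0.
$$
Finally, $g_i(\square^d)>0$ by Lemma \ref{cube}.
\end{proof}

Call a rational pointed fan $\Sigma$ {\em cubical} if its nonzero cones are cones over combinatorial cubes. Its intersection $\Gamma_\Sigma$ with the unit sphere is then a cubical complex.

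\begin{corollary}
\label{fans}
Let $\Sigma$ be a cubical fan of dimension $d\ge3$.
\begin{enumerate}
\item[(i)] Let $K$ have characteristic $2$. If $K[\Sigma]$ is Cohen--Macaulay and $\omega_{K[\Sigma]}\cong K[\Sigma]$ as multigraded modules, then $g_i(\Gamma_\Sigma)\ge g_i(\square^d)$ for $1\le i\le d/2$.
\item[(ii)] If $\Sigma$ is complete, then the even intersection cohomology Betti numbers of its toric variety increase strictly up to the middle degree.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (i) the complex $\Gamma_\Sigma$ is a homology sphere over $K$ by \cite[Proposition 2.6 and Corollary 4.2]{IR}. In case (ii) it is a sphere, and the Betti numbers in question are the numbers $h_i(\Gamma_\Sigma)$ by \cite{FI}. Now apply Theorem \ref{main}.
\end{proof}

Observe that the variety in (ii) may have trivial Picard group \cite[Section 3.4]{FU}. So the conclusion cannot be explained by a hard Lefschetz theorem for a line bundle.

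\section{Canonical modules and the Cohen--Macaulay case}
\label{canonical}

In this section $X$ is Cohen--Macaulay over $K$, and $\beta=\dim_KH_n(X;K)$. We may assume that $K$ is infinite.

For a non-empty face $G$ let $\omega(G)$ be the space of chains $\sum_{F\supseteq G}z_FF$, supported on the facets containing $G$, whose boundary has coefficient $0$ at every ridge containing $G$. Forgetting coordinates defines maps $\omega(G)\to\omega(G')$ for $G\subseteq G'$. If $X=\Gamma_\Sigma$, then these spaces are the graded components of $\omega_{K[\Sigma]}$; see \cite[Section 3]{IR}.

If $G$ corresponds to the face $\sigma$ of $\Delta_v$, then $\omega(G)$ is the top reduced homology of $\lk_{\Delta_v}\sigma$. So the two standard expressions for the Hilbert series of the canonical module of $K[\Delta_v]$ (see \cite[Sections 4.4 and 5.7]{BH}) give
$$
\sum_{G\ni v}\dim\omega(G)\Big(\frac t{1-t}\Big)^{\dim G}=\frac{\sum_jh_{n-j}(\Delta_v)t^j}{(1-t)^n}.
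$$
Summing over $v$ and comparing powers of $t/(1-t)$, we obtain
\begin{equation}
\label{count}
2^k\sum_{\dim G=k}\dim\omega(G)=\sum_{j=0}^k\binom{n-j}{k-j}\eta_{n-j}.
\end{equation}

The next result bounds $\eta_n-2^n\beta$ from above. It is essential that $\eta_0$ and $\eta_1$ do not occur. The linear system in the proof is of the kind used in bipartite rigidity \cite{KNN}, here with coefficients in $\omega$.

\begin{proposition}
\label{top}
Let $n\ge4$. Then
$$
\eta_n-2^n\beta\le2\eta_{n-1}+\sum_{j=2}^{n-2}2^{1-j}\eta_{n-j}.
$$
\end{proposition}
\begin{proof}
Set $p=2^n-2n-2$ and $q=2^{n-1}$. Choose generic vectors $x_v\in K^p$ and $y_v\in K^q$ for all vertices $v$. Let $L$ be the space of all families of linear maps
$$
\rho_v\colon K^q\to\omega(v),\qquad\sigma_v\colon K^p\to\omega(v)
$$
such that
\begin{equation}
\label{system}
\rho_u(y_v)=\sigma_v(x_u)
\end{equation}
holds in $\omega(G)$ for every face $G$ of dimension at most $n-2$ and each of the $2^{\dim G}$ ordered pairs $(u,v)$ of opposite vertices of $G$. (Here $u=v$ if $G$ is a vertex.) Counting unknowns and equations by (\ref{count}), we get
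\begin{align*}
\dim L&\ge(p+q)\eta_n-\sum_{j=0}^{n-2}\big(2^{n-j}-(n-j+1)\big)\eta_{n-j}\\
&=\frac p2\,\eta_n-\sum_{j=1}^{n-2}\big(2^{n-j}-(n-j+1)\big)\eta_{n-j}.
\end{align*}

We claim that $\dim L\le pq\beta$. For a facet $F$ let $L_F$ be the space of families of linear forms $\rho_v$ on $K^q$ and $\sigma_v$ on $K^p$, indexed by the vertices of $F$, which satisfy (\ref{system}) whenever $u$ and $v$ have distance at most $n-2$ in the graph of $F$.

First we show $\dim L_F\le pq$. By semicontinuity it is enough to do this for one choice of the vectors. Let $\bar v$ denote the vertex of $F$ opposite to $v$. Take the $x_u$ in general linear position, and let $y_v=y_{\bar v}$ run through a basis of $K^q$ as $\{v,\bar v\}$ runs through the $q$ opposite pairs. Exactly $p$ vertices $u$ have distance at most $n-2$ from both $v$ and $\bar v$. For them we have $\sigma_v(x_u)=\rho_u(y_v)=\sigma_{\bar v}(x_u)$. Hence $\sigma_v=\sigma_{\bar v}$. Every vertex $u$ has distance at most $n-2$ from $v$ or from $\bar v$, so the $\rho_u$ are determined by the $\sigma_v$. Thus $\dim L_F\le pq$.

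We return to generic vectors. A bilinear form $\Phi$ on $K^p\times K^q$ gives the element $\rho_u=\Phi(x_u,\cdot)$, $\sigma_v=\Phi(\cdot,y_v)$ of $L_F$. This assignment is injective, and hence bijective. Given an element of $L$, its $F$-coordinates form an element of $L_F$ and so define a bilinear form $\Phi_F$. These forms determine the given element.

Let $H$ be a ridge and $v$ a vertex of $H$, and let $[F:H]$ denote the incidence numbers. Since $\sigma_v$ takes values in $\omega(v)$, we have
$$
\sum_{F\supset H}[F:H]\,\Phi_F(\cdot,y_v)=0.
$$
The $q$ vectors $y_v$ with $v\in H$ form a basis of $K^q$, so $\sum_{F\supset H}[F:H]\,\Phi_F=0$. Thus $\sum_F\Phi_FF$ is an $n$-cycle with coefficients in a space of dimension $pq$. This proves the claim.

Combining the two bounds on $\dim L$ gives
$$
\eta_n-2^n\beta\le\frac2p\sum_{j=1}^{n-2}\big(2^{n-j}-(n-j+1)\big)\eta_{n-j}.
$$
The coefficient of $\eta_{n-1}$ is $(p+2)/p\le2$. For $j\ge2$ the coefficient of $\eta_{n-j}$ is at most $2^{1-j}$, because $2^j(n-j+1)\ge4(n-1)\ge2n+2$.
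\end{proof}

\begin{proof}[Proof of Theorem \ref{cm}]
By (\ref{short}) we have
$$
\sum_j(-1)^j\eta_j=2^n\chi(X)=2^n\big(1+(-1)^n\beta\big).
$$
So there are numbers $z_0,\dots,z_{n-1}$ with
$$
\eta_0=2^n+z_0,\qquad\eta_j=z_{j-1}+z_j\quad(0<j<n),\qquad\eta_n=z_{n-1}+2^n\beta.
$$
(These are the inner entries of Adin's cubical $h$-vector. We do not claim that they are all nonnegative.) Proposition \ref{formula} and (\ref{rec}) give
$$
h(X,t)=g(\square^n,t)+\beta\,t^dg(\square^n,1/t)+2^{1-n}\sum_{j=0}^{n-1}z_jT^n_j.
$$
By the symmetry of the $T^n_j$, passing to $t^dh(X,1/t)$ exchanges the factors $1$ and $\beta$ of the first two terms and reverses the sequence $(z_j)$. In particular, $h_0(X)=1$ and $h_d(X)=\beta$.

Fix $1\le i\le d/2$, with $i$ even if $i=d/2$. We use the notation of Section \ref{signs} with $m=n$. The polynomial $t^dg(\square^n,1/t)$ has no term of degree $i$. Since $2\tau_j=b_j+b_{j+1}$ and $b_n=0$, we obtain
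\begin{align}
2^n\big(h_i(X)-g_i(\square^n)\big)&=b_0(\eta_0-2^n)+\sum_{j=1}^{n-1}b_j\eta_j,\label{low}\\
2^n\big(h_{d-i}(X)-\beta g_i(\square^n)\big)&=b_0(\eta_n-2^n\beta)+\sum_{j=1}^{n-1}b_j\eta_{n-j}.\label{high}
\end{align}
If $(n,i)$ is not critical, then all terms on the right are nonnegative by Theorem \ref{known} (ii), Lemma \ref{edges} (i) and Proposition \ref{positive} (i).

Let $(n,i)$ be critical. Then only the terms with $b_0$ can be negative. By Lemma \ref{edges} (i),
$$
b_0(\eta_0-2^n)+b_1\eta_1\ge2\tau_0(\eta_0-2^n)\ge0,
$$
so (\ref{low}) is nonnegative. We need (\ref{high}) only for $i<d/2$, that is, for $n=2i$. In this case Lemma \ref{quantitative} and Proposition \ref{top} give
$$
\sum_{j=1}^{n-1}b_j\eta_{n-j}\ge|b_0|\Big(2\eta_{n-1}+\sum_{j=2}^{n-2}2^{1-j}\eta_{n-j}\Big)\ge|b_0|(\eta_n-2^n\beta).
$$
Hence (\ref{high}) is nonnegative as well.
\end{proof}

\begin{remark}
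\label{gap}
If $d=2i$ with $i\ge3$ odd, then (\ref{low}) still holds, but $b_1$ is negative. For example, for $d=6$ it reads
$$
32\,h_3(X)=20(\eta_0-32)-16\eta_1+44\eta_2+24\eta_3+4\eta_4.
$$
To settle this entry one needs an upper bound for $\eta_1$, which the arguments above do not provide.
\end{remark}

\end{document}
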